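\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\ndom}{\ntrianglerighteq}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bP}{\mathbf{P}}

\title{Numerical semigroups, ordered monoids and multiple-copy majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

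\begin{abstract}
We determine the sets of integers $n$ for which $x^{\otimes n}$ is majorized by $y^{\otimes n}$, where $x$ and $y$ are finite probability vectors: they are exactly $\{0\}$ and the numerical semigroups. More generally, every finite part of a translation invariant partial order on $\N^d$ with least element $0$ is realized by majorization of tensor products. In particular, we obtain all finite patterns of multiple-copy and catalytic conversion of bipartite pure states. The same results hold for stochastic domination of convolutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $x$ and $y$ be finite probability vectors; we call such vectors \emph{states}. We write $x\prec y$ if $x$ is majorized by $y$, that is, if for every $k$ the $k$ largest entries of $x$ add up to at most the sum of the $k$ largest entries of $y$. By a theorem of Nielsen \cite{Nie}, this holds precisely when a bipartite pure state with Schmidt coefficients $x$ can be converted with certainty into one with Schmidt coefficients $y$ by local operations and classical communication.

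Majorization is compatible with tensor products. Hence the \emph{copy set}
$$\mathcal{S}(x,y):=\{n\in\N \,|\, x^{\otimes n}\prec y^{\otimes n}\}$$
is a submonoid of $\N=\{0,1,2,\dots\}$. More generally, states $x_1,\dots,x_d$ have monomials $\bx^a:=x_1^{\otimes a_1}\otimes\dots\otimes x_d^{\otimes a_d}$ for $a\in\N^d$, and the relation $\bx^a\prec\bx^b$ is a translation invariant preorder on $\N^d$. It records all multiple-copy and catalytic conversions among the $x_i$.

\subsection{} These objects have been known to be irregular since the discovery of catalysis \cite{JP}. Bandyopadhyay, Roychowdhury and Sen \cite{BRS} observed that $\mathcal{S}(x,y)$ may be nonzero without containing $1$. In the preprint version of that article they conjectured that a copy set containing $k\geq1$ contains all larger integers, and this was refuted by Leung and Smolin \cite{LS}. Duan, Feng, Li and Ying \cite{DFLY} showed that the least positive element can be arbitrarily large, and asked for the structure of multiple-copy and catalytic transformations. In \cite{DFLY2} they exhibited a trade-off between copies of the source and copies of a catalyst. For stochastic domination, Aubrun and Nechita \cite[Example 1.4]{AN} found a pair whose copy set is generated by $2$ and $9$.

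Later work concerns the asymptotic regime. R\'enyi entropies decide whether a catalyst exists \cite{Kli,Tur}. Strict inequalities between them imply that $\mathcal{S}(x,y)$ contains all large integers, provided that the relevant extreme entries of $x$ and $y$ differ \cite{Jen,MPST,FFHT}; see \cite{Fri} for the general framework of ordered monoids. These criteria do not describe the gaps of a copy set. To our knowledge, it has remained open which sets are copy sets, and whether conversions of a bounded number of copies obey any law beyond the formal ones.

\subsection{} We answer both questions. Recall that a \emph{numerical semigroup} is a submonoid of $\N$ with finite complement. We prove in Theorem \ref{thm:class} that
$$\textit{the copy sets are exactly $\{0\}$ and the numerical semigroups.}$$
Thus a conversion possible for some number of copies is possible for all large numbers, with no genericity assumption, while the finitely many failures are restricted only by additivity.

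The existence part comes from a more general statement. Call a partial order $\dom$ on $\N^d$ \emph{admissible} if it is translation invariant and $0$ is its least element. Any $d$ states with pairwise distinct monomials define such an order. Theorem \ref{thm:univ} gives the converse on finite sets: for every admissible order and every finite $F\subset\N^d$ there are states with
$$\bx^a\prec\bx^b\iff a\dom b\qquad(a,b\in F).$$
So a finite list of conversions which does not force two monomials to coincide implies only what follows by composing conversions, adding spectators and discarding states. We do not give a criterion for computing the copy set of a prescribed pair, and the dimensions of our states are very large.

The method is to encode a state by a generating polynomial. Required conversions become inequalities between coefficients, and a forbidden conversion becomes a \emph{hole}: an exponent which lies in one sumset and is missing from another. Representations of commutative semigroups by sumsets of infinite sets go back to Trnkov\'a \cite{Trn}. We need finite sets, and the difficulty is that catalytic relations are circular, so that adding the exponents demanded by one relation creates new demands. We end this process by a contraction argument, and we protect the holes with the digraphs of large girth of \cite{AHLNVW}, which come from a theorem of Haight \cite{Hai}.

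\subsection{} Section \ref{s:orders} fixes notation and attaches a weight function to an admissible order. Section \ref{s:model} builds a finite model for a single forbidden conversion, and Section \ref{s:poly} turns it into polynomials. The states are constructed in Section \ref{s:states}. Section \ref{s:large} treats large numbers of copies and completes the classification of copy sets. A running example appears in Sections \ref{ex:1} and \ref{ex:2}. The last section discusses catalysts, affine monoids and stochastic domination.

\section{States and admissible orders}\label{s:orders}

\subsection{Majorization}
We discard zero entries and identify states which differ by a permutation. The entries of $x$ are denoted by $x(m)$, their number by $\rk x$, and the extreme ones by $x_{\max}$ and $x_{\min}$. Set $\Psi_x(t):=\sum_m\min(x(m),t)$. Since $1-\Psi_x(t)=\sum_m(x(m)-t)_+$, the standard criterion for majorization \cite{MOA} reads
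\begin{equation}\label{eq:crit}
x\prec y\iff \Psi_x(t)\geq\Psi_y(t)\ \text{ for all } t>0.
\end{equation}
Following \cite{Kup,AN}, we attach to $x$ the probability measure $\mu_x:=\sum_m x(m)\delta_{\log x(m)}$. Then $\mu_{x\otimes y}=\mu_x*\mu_y$ and
\begin{equation}\label{eq:conv}
\Psi_{x\otimes y}(e^u)=\sum_m y(m)\Psi_x(e^u/y(m))=\big((\Psi_x\circ\exp)*\mu_y\big)(u).
\end{equation}
In particular $x\prec x'$ implies $x\otimes y\prec x'\otimes y$. Every state is majorized by the unit $(1)$.

\subsection{Generators and weights}\label{ss:gen}
Until the end of Section \ref{ss:univ} we fix an admissible order $\dom$ on $\N^d$ and a finite set $F\subset\N^d$. Let $e_1,\dots,e_d$ be the standard basis. We list as
$$(a_j,b_j),\qquad j=1,\dots,r,$$
the pairs $(e_i,0)$ together with all pairs $(a,b)\in F^2$ such that $a\dom b$ and $a\neq b$. The translation invariant preorder generated by these pairs is contained in $\dom$, so it is admissible, and it agrees with $\dom$ on $F$. We replace $\dom$ by it. Note that $c\dom c'$ whenever $c-c'\in\N^d$.

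\begin{lemma}\label{lem:rho}
There is a linear function $\rho:\Z^d\to\Z$ with $\rho(a_j)>\rho(b_j)$ for all $j$. In particular, $\rho_i:=\rho(e_i)\geq1$.
\end{lemma}

\begin{proof}
Otherwise Gordan's alternative gives $n_1,\dots,n_r\in\N$, not all zero, with $\sum n_ja_j=\sum n_jb_j$. Call this vector $c$ and choose $j$ with $n_j>0$. Then $c\dom c-a_j+b_j\dom c$, which contradicts antisymmetry.
\end{proof}

For a vector or function $c$ with values in $\N$ we write $|c|$ for the sum of its values. For $c\in\N^d$ let $[c]$ be a set of $|c|$ \emph{slots}, exactly $c_i$ of which have \emph{type} $i$. If a slot $l$ has type $i$, we put $e(l):=e_i$ and $\rho(l):=\rho_i$. Thus $\sum_{l\in[c]}\rho(l)=\rho(c)\geq|c|$.

\section{A finite model for a forbidden conversion}\label{s:model}

Throughout this section we fix $a,b\in F$ with $a\ndom b$.

\subsection{The underlying set}\label{ss:set}
Define
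$$\lambda:=\max_j\frac{\rho(b_j)}{\rho(a_j)}<1,\qquad \beta:=\max_j\rho(b_j),\qquad p:=\min_j\frac1{\rho(a_j)},\qquad \eta:=p^{\rho(a)}.$$
Choose $D\geq2$ so large that $\delta:=\beta\lambda^{D-1}$ satisfies
\begin{equation}\label{eq:D}
2\delta\rho(a)<\eta .
\end{equation}
Put $K:=\beta+1$ and $\Gamma:=(\rho(a)+1)DK^D$. We use the following result.

\begin{thm}[{\cite[Theorem 4.4]{AHLNVW}}]\label{thm:clock}
For all positive integers $\Gamma$ and $K$ there is a finite digraph $T$ without directed cycles of length at most $\Gamma$, such that for every set of at most $K$ vertices some vertex has an arc to each of them.
\end{thm}

Fix such a $T$; loops count as cycles of length one. For every $j$ and every vertex $\theta$ of $T$ take a set with $\rho(a_j)$ elements, partitioned into blocks of sizes $\rho(l)$, $l\in[a_j]$. Let $\Omega$ be the product of all these sets, and let $\xi_{j,\theta}:\Omega\to[a_j]$ record the block of the coordinate $(j,\theta)$. Under the uniform measure the $\xi_{j,\theta}$ are independent, and $\xi_{j,\theta}=l$ has probability
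$$p_j(l):=\rho(l)/\rho(a_j)\geq p.$$
Finally, choose an integer $L\geq1$ such that $W:=L\cdot\#\Omega$ satisfies
\begin{equation}\label{eq:W}
2\rho(a)\leq\eta W,
\end{equation}
and set
$$V:=\bigsqcup_{s\in[b]}V_s,\qquad V_s:=\Omega\times\{1,\dots,L\rho(s)\}.$$
Then $\#V_s=\rho(s)W$, and we regard the $\xi_{j,\theta}$ as functions on $V$.

\subsection{Terms and their values}
We define \emph{terms} recursively. Each term $\tau$ has a type in $\{1,\dots,d\}$, a height, and a \emph{value} $f_\tau:V\to\N$.
\begin{enumerate}[(i)]
\item The \emph{simple} terms of type $i$ are a symbol $0$, with value $0$, and the slots $s\in[b]$ of type $i$, with value $\mathbf{1}_{V_s}$. They have height $0$.
\item A \emph{compound} term is a tuple $\tau=(j,l,\theta;(\tau_u)_{u\in[b_j]})$, where $l\in[a_j]$, $\theta$ is a vertex of $T$, and each \emph{child} $\tau_u$ is a term of the same type as $u$. We call $(j,l,\theta)$ the \emph{root} and $\theta$ the \emph{stamp} of $\tau$. We require an arc of $T$ from $\theta$ to the stamp of every compound child. The type of $\tau$ is that of $l$, its height is one more than the largest height of a child (it is $1$ if $b_j=0$), and
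$$f_\tau:=\mathbf{1}_{\{\xi_{j,\theta}=l\}}\cdot\sum_{u\in[b_j]}f_{\tau_u}.$$
\end{enumerate}
Only terms of height at most $D$ are allowed, so there are finitely many. Since $T$ has no directed cycle of length at most $D$, the stamp $\theta$ of a compound term does not occur inside its children. Hence the values of the children do not depend on the coordinate $(j,\theta)$, and
\begin{equation}\label{eq:mass}
|f_\tau|=p_j(l)\sum_u|f_{\tau_u}|.
\end{equation}
We have $p_j(l)\rho(b_j)\leq\lambda\rho(l)$. By induction, $|f_\tau|\leq\rho_iW$ for every term of type $i$.

A \emph{family of type} $c\in\N^d$ is a tuple $(\tau_u)_{u\in[c]}$ in which $\tau_u$ is a term of the same type as $u$. Its value is $\sum_uf_{\tau_u}$. The first lemma says that the required conversions hold up to a small error.

\begin{lemma}\label{lem:closure}
If $f$ is the value of a family of type $b_j$, then some family of type $a_j$ has a value $f'\leq f$ with $|f-f'|\leq\delta W$.
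\end{lemma}

\begin{proof}
We define truncations $\tau^{(h)}$ of height at most $h$. Simple terms are left unchanged. For a compound term put $\tau^{(0)}:=0$, and for $h\geq1$ keep the root and replace every child $\tau_u$ by $\tau_u^{(h-1)}$. The result is again a term, and $f_{\tau^{(h)}}\leq f_\tau$. For $\tau$ of type $i$ we have
$$|f_\tau-f_{\tau^{(h)}}|\leq\lambda^h\rho_iW.$$
For $h=0$ this is the bound above. For $h\geq1$ and $\tau$ compound, \eqref{eq:mass} and induction bound the left side by $p_j(l)\lambda^{h-1}\rho(b_j)W\leq\lambda^h\rho_iW$, where $(j,l,\theta)$ is the root of $\tau$.

Now let $(\tau_u)_{u\in[b_j]}$ be the given family. It has fewer than $K$ members, so some vertex $\theta$ has an arc to the stamps of all its compound members. The terms
$$\big(j,l,\theta;(\tau_u^{(D-1)})_{u\in[b_j]}\big),\qquad l\in[a_j],$$
form a family of type $a_j$. The sets $\{\xi_{j,\theta}=l\}$ partition $V$, so its value is $f'=\sum_uf_{\tau_u^{(D-1)}}$. Therefore $f'\leq f$ and $|f-f'|\leq\lambda^{D-1}\rho(b_j)W\leq\delta W$.
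\end{proof}

\subsection{The hole}
The family $(s)_{s\in[b]}$ has type $b$ and value $\mathbf{1}_V$. Families of type $a$ stay far from this value, by a margin $\eta$ which does not depend on $D$.

\begin{lemma}\label{lem:hole}
The value of every family of type $a$ vanishes at no fewer than $\eta W$ points of $V$.
\end{lemma}

\begin{proof}
We prove the following by induction on $\rho(c)$: if $\rho(c)\leq\rho(a)$ and $c\ndom b$, then the zero set $Z$ of the value of a family of type $c$ has at least $p^{\rho(c)}W$ points.

Suppose first that all members are simple. Since $c-b\notin\N^d$, some slot $s\in[b]$ is not a member. Then $Z\supset V_s$, and $\#V_s\geq W$.

Otherwise consider all stamps occurring anywhere in the family. There are at most $\rho(a)$ members, each with at most $DK^D$ compound subterms, so there are at most $\Gamma$ stamps. The subgraph of $T$ induced on them is therefore acyclic, and one of them, say $\theta$, receives no arc from the others. The stamp of a compound child receives an arc from the stamp of its parent. Hence $\theta$ occurs only in the roots of members.

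Choose $j$ such that some member has a root of the form $(j,\cdot,\theta)$. For $l\in[a_j]$ let $n_l$ be the number of members with root $(j,l,\theta)$, and fix $l_0$ with $n_{l_0}$ minimal. Remove all members with a root $(j,\cdot,\theta)$, and insert the children of those with root $(j,l_0,\theta)$. We obtain a family of type
$$c'=c-\sum_{l\in[a_j]}n_le(l)+n_{l_0}b_j .$$
By minimality, $\sum_ln_le(l)-n_{l_0}a_j\in\N^d$. Thus $c\dom c'$, and so $c'\ndom b$. Moreover $\rho(c')<\rho(c)$: if $n_{l_0}>0$ this follows from $\rho(b_j)<\rho(a_j)$, and if $n_{l_0}=0$ we have only removed members.

Let $Z'$ be the zero set of the new value. This value does not depend on the coordinate $(j,\theta)$, and it agrees with the old one on $\{\xi_{j,\theta}=l_0\}$. Consequently
$$\#Z\geq p_j(l_0)\,\#Z'\geq p^{1+\rho(c')}W\geq p^{\rho(c)}W.\qedhere$$
\end{proof}

\section{Generating polynomials}\label{s:poly}

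\subsection{Strict domination}
A polynomial is \emph{normalized} if its coefficients lie in $\N$ and its constant term is $1$. For normalized $G$ and $H$ we write $G\sqsupset H$ if every non-constant monomial occurring in $H$ has a strictly larger coefficient in $G$. Two properties are immediate:
\begin{enumerate}[(i)]
\item if $G\sqsupset H$ and $G'\sqsupset H'$, then $GG'\sqsupset HH'$;
\item the relation is preserved when the variables are replaced by positive powers of a single variable.
\end{enumerate}
For a tuple $\bg=(g_1,\dots,g_d)$ we write $\bg^c:=\prod_ig_i^{c_i}$.

\begin{prop}\label{prop:poly}
There are normalized polynomials $g_1,\dots,g_d$ in one variable $X$ such that
\begin{enumerate}[(a)]
\item $\bg^{a_j}\sqsupset\bg^{b_j}$ for all $j$;
\item whenever $a,b\in F$ and $a\ndom b$, some power of $X$ occurs in $\bg^b$ but not in $\bg^a$.
\end{enumerate}
\end{prop}

\begin{proof}
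We first treat a single pair $a\ndom b$, with the notation of Section \ref{s:model} and with variables $X_v$, $v\in V$. Let $P_i$ be the sum of the monomials $X^w$, each taken once, such that $w\in\N^V$ and $w\leq f_\tau$ for some term $\tau$ of type $i$. Then $P_i$ is normalized, and $X^w$ occurs in $\bP^c$ exactly when $w$ is at most the value of some family of type $c$. Choose a positive integer $C$ larger than all coefficients of all $\bP^{b_j}$, and set
$$N:=\lfloor\delta W\rfloor+1,\qquad E:=1+C\sum_{v\in V}X_v,\qquad g_i:=P_i\,E^{N\rho_i}.$$

To prove (a), put $R:=\bP^{a_j}E^{N(\rho(a_j)-\rho(b_j))}$, where the exponent of $E$ is at least $N$. Let $X^w\neq1$ occur in $\bP^{b_j}$, say $w\leq f$ with $f$ the value of a family of type $b_j$. Take $f'$ from Lemma \ref{lem:closure} and write $w=w'+w''$ with $w':=\min(w,f')$. Then $X^{w'}$ occurs in $\bP^{a_j}$ and $|w''|\leq\delta W<N$. If $w''=0$, we move one unit from $w'$ to $w''$. Now $1\leq|w''|\leq N$, so the coefficient of $X^w$ in $R$ is at least $C$. The same bound holds for the coefficient of every variable $X_v$.

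It follows that $R-\bP^{b_j}$ has non-negative coefficients, which are positive at the variables and at the non-constant monomials of $\bP^{b_j}$. Every non-constant monomial of $\bg^{b_j}$ is the product of one of these and a monomial of $E^{N\rho(b_j)}$. Since
$$\bg^{a_j}-\bg^{b_j}=(R-\bP^{b_j})\,E^{N\rho(b_j)},$$
we get $\bg^{a_j}\sqsupset\bg^{b_j}$.

The monomial $\prod_vX_v$ occurs in $\bP^b$, hence in $\bg^b$. If it occurred in $\bg^a=\bP^aE^{N\rho(a)}$, the value of some family of type $a$ would vanish at no more than $N\rho(a)$ points. By \eqref{eq:D} and \eqref{eq:W},
$$N\rho(a)\leq\delta W\rho(a)+\rho(a)<\eta W,$$
which contradicts Lemma \ref{lem:hole}.

Now carry out this construction for every pair $a\ndom b$ in $F$, using disjoint sets of variables, and multiply the resulting tuples componentwise. Property (a) persists by (i). Each hole persists because the other factors have constant term $1$. Finally, replace the variables by $X,X^B,X^{B^2},\dots$, where $B$ exceeds all exponents in the polynomials $\bg^c$, $c\in F$. This substitution is injective on their monomials, so it preserves the holes, and it preserves (a) by (ii).
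\end{proof}

\subsection{Example (part I)}\label{ex:1}
For particular orders one can find far smaller polynomials by hand. Consider the semigroup $\langle3,5\rangle=\{0,3,5,6,8,9,\dots\}$ and put
$$G=1+2(X^4+X^6+X^9),\qquad H=1+X^8.$$
The coefficients of $X^8,X^{16},X^{24}$ are $12,24,24$ in $G^3$ and $3,3,1$ in $H^3$. The monomials $X^8,X^{16},\dots,X^{40}$ have coefficients at least $40$ in $G^5$ and at most $10$ in $H^5$. Thus $G^3\sqsupset H^3$ and $G^5\sqsupset H^5$.

Suppose that $8n$ is a sum of $n$ elements of $\{0,4,6,9\}$, among them $i$ sixes, $j$ fours and $k$ zeros. Then there are $2i+4j+8k$ nines, so $n=3i+5j+9k$. Hence, for the gaps $n=1,2,4,7$, the monomial $X^{8n}$ occurs in $H^n$ but not in $G^n$.

\section{Realization of admissible orders by states}\label{s:states}

\subsection{The state of a polynomial}\label{ss:univ}
Let $G=\sum_nG_nX^n$ be normalized, let $q\geq2$ be an integer, and put $Z_G:=G(1/q)$. We define $x_q(G)$ to be the state which has, for every $n$,
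$$G_nq^n\ \text{ entries equal to }\ q^{-2n}/Z_G .$$
These entries add up to $1$, and $x_q(GH)=x_q(G)\otimes x_q(H)$. Note that $Z_G\geq1$, and $Z_G\to1$ as $q\to\infty$.

\begin{lemma}\label{lem:state}
Let $G$ and $H$ be normalized. The following hold for all sufficiently large $q$.
\begin{enumerate}[(a)]
\item If $G\sqsupset H$, then $x_q(G)\prec x_q(H)$.
\item If $H_n>0=G_n$ for some $n$, then $x_q(G)\not\prec x_q(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi_G(t):=\Psi_{x_q(G)}(t)=\sum_kG_kq^k\min(q^{-2k}/Z_G,t)$.

(a) For large $q$ we have $G_k/Z_G\geq H_k$ for all $k\geq1$, and also $Z_G\geq Z_H$. If $t\geq1/Z_G$, then $\Psi_G(t)=1\geq\Psi_H(t)$. If $t<1/Z_G$, the summands with $k=0$ both equal $t$, while for $k\geq1$
$$G_k\min(q^{-2k}/Z_G,t)\geq\frac{G_k}{Z_G}\min(q^{-2k},t)\geq H_k\min(q^{-2k}/Z_H,t).$$
Now apply \eqref{eq:crit}.

(b) At $t=q^{-2n}$ we have $\Psi_H(t)\geq q^{-n}/Z_H$, whereas
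$$\Psi_G(t)\leq q^{-n}\sum_{k\neq n}G_kq^{-|k-n|}\leq G(1)\,q^{-n-1}.$$
So \eqref{eq:crit} fails for large $q$.
\end{proof}

\begin{thm}\label{thm:univ}
Let $\dom$ be an admissible order on $\N^d$ and let $F\subset\N^d$ be finite. There are states $x_1,\dots,x_d$ with rational entries such that, for all $a,b\in F$,
$$\bx^a\prec\bx^b\iff a\dom b.$$
\end{thm}

\begin{proof}
Take the $g_i$ from Proposition \ref{prop:poly} and put $x_i:=x_q(g_i)$, so that $\bx^c=x_q(\bg^c)$. If $a\dom b$ in $F$, then either $a=b$ or $(a,b)$ is one of the pairs $(a_j,b_j)$, and Lemma \ref{lem:state}(a) applies. If $a\ndom b$, then Lemma \ref{lem:state}(b) applies. There are finitely many pairs, so one large $q$ serves for all of them.
\end{proof}

\subsection{Example (part II)}\label{ex:2}
For the polynomials of Section \ref{ex:1}, the states $x=x_q(G)$ and $y=x_q(H)$ are proportional to
$$\big(1,\underbrace{q^{-8},\dots,q^{-8}}_{2q^4},\underbrace{q^{-12},\dots,q^{-12}}_{2q^6},\underbrace{q^{-18},\dots,q^{-18}}_{2q^9}\big)\qquad\text{and}\qquad\big(1,\underbrace{q^{-16},\dots,q^{-16}}_{q^8}\big).$$
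By Lemma \ref{lem:state}, for large $q$ the monoid $\mathcal{S}(x,y)$ contains $3$ and $5$ and none of $1,2,4,7$. Therefore $\mathcal{S}(x,y)=\langle3,5\rangle$.

\section{Large numbers of copies}\label{s:large}

\subsection{Notation}
In Sections \ref{ss:bulk} and \ref{ss:ties} we assume that $x\neq y$ and that $x^{\otimes k}\prec y^{\otimes k}$ for some $k\geq1$. We want to show that
$$\Delta_n(u):=\Psi_{x^{\otimes n}}(e^u)-\Psi_{y^{\otimes n}}(e^u)$$
is non-negative on $\R$ for all large $n$.

For a state $v$ set $\Lambda_v(\alpha):=\log\sum_mv(m)^\alpha$. This convex function determines $v$, and $\Lambda_{v^{\otimes k}}=k\Lambda_v$. Hence $x^{\otimes k}\neq y^{\otimes k}$. Strict Schur convexity or concavity of the power sums and of the entropy \cite{MOA} gives
\begin{equation}\label{eq:pos}
\Lambda_x<\Lambda_y\ \text{on }(1,\infty),\qquad\Lambda_x>\Lambda_y\ \text{on }(0,1),\qquad\Lambda_x'(1)<\Lambda_y'(1).
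\end{equation}
We also have $x_{\max}\leq y_{\max}$ and $\rk x\geq\rk y$. If the ranks are equal, then $x_{\min}\geq y_{\min}$, and the negative powers and the sum of logarithms give
\begin{equation}\label{eq:neg}
\Lambda_x<\Lambda_y\ \text{on }(-\infty,0),\qquad\Lambda_x'(0)>\Lambda_y'(0).
\end{equation}
We speak of a \emph{tie at the top} if $x_{\max}=y_{\max}$, and of a \emph{tie at the bottom} if $\rk x=\rk y$ and $x_{\min}=y_{\min}$.

\subsection{Away from the ties}\label{ss:bulk}
The next lemma is the large deviation argument of \cite{AN,Jen,MPST}, restricted to the range where it applies.

\begin{lemma}\label{lem:bulk}
Fix $\varepsilon>0$. For all large $n$ we have $\Delta_n(nu)\geq0$ for every $u\in\R$, except possibly for $u>\log x_{\max}-\varepsilon$ when there is a tie at the top, and for $u<\log x_{\min}+\varepsilon$ when there is a tie at the bottom.
\end{lemma}

\begin{proof}
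Put $t=e^{nu}$. Summing over the entries $\zeta$ of $v^{\otimes n}$, consider
$$A_v:=\sum(\zeta-t)_+,\qquad B_v:=\sum\min(\zeta,t),\qquad C_v:=\sum(t-\zeta)_+.$$
Then $\Delta_n(nu)=B_x-B_y=A_y-A_x$, and this equals $C_y-C_x$ if the ranks agree. Let $h_v(\alpha):=\Lambda_v(\alpha)+(1-\alpha)u$. Comparing each summand with $\zeta^\alpha t^{1-\alpha}$ shows that $A_v$, $B_v$, $C_v$ are at most $\exp(nh_v(\alpha))$ for $\alpha$ in $[1,\infty)$, $[0,1]$, $(-\infty,0]$ respectively.

These bounds are exponentially sharp. With $\nu_v:=\sum_m\delta_{\log v(m)}$ we have
\begin{gather*}
A_v\geq\tfrac12\mu_v^{*n}[nu+1,\infty),\qquad C_v\geq\tfrac t2\,\nu_v^{*n}(-\infty,nu-1],\\
B_v\geq\max\big(\mu_v^{*n}(-\infty,nu],\ t\,\nu_v^{*n}[nu,\infty)\big).
\end{gather*}
By Cram\'er's theorem \cite[Section 2.2.1]{DZ}, $\frac1n\log$ of each of the three sums tends to the infimum of $h_v$ over its interval, for $u<\log v_{\max}$ in the case of $A_v$, for all $u$ in the case of $B_v$, and for $u>\log v_{\min}$ in the case of $C_v$. For $B_v$ we use that, by convexity, the larger of $\inf_{\alpha\leq1}h_v$ and $\inf_{\alpha\geq0}h_v$ equals $\inf_{[0,1]}h_v$. In these ranges the infima are attained and are continuous in $u$. The sums are monotone in $u$, so the convergence is locally uniform. Thus, on a compact interval of values of $u$, it is enough to compare the infima strictly at each point.

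Fix $u_1$ with $\Lambda_x'(1)<u_1<\Lambda_y'(1)$. If the ranks are equal, fix $u_0$ with $\Lambda_y'(0)<u_0<\Lambda_x'(0)$; then $u_0<u_1$. Otherwise put $u_0:=-\infty$.

(1) Let $u_1\leq u<\log y_{\max}$, and let $\alpha$ minimize $h_y$ on $[1,\infty)$. If $\alpha>1$, then $h_x(\alpha)<h_y(\alpha)$ by \eqref{eq:pos}. If $\alpha=1$, we use $h_x(1)=h_y(1)$ and $h_x'(1)<0$. In both cases $\inf h_x<\inf h_y$. So $A_x<A_y$ for large $n$ on every compact part of this range. Since $A_x=0$ for $u\geq\log x_{\max}$, this settles all $u\geq u_1$, with the stated exception.

(2) Let $u_0\leq u\leq u_1$, and let $\alpha$ minimize $h_x$ on $[0,1]$. If $0<\alpha<1$, then $h_y(\alpha)<h_x(\alpha)$. If $\alpha=1$, we use $h_y'(1)>0$. If $\alpha=0$, then either $\rk x>\rk y$ and $h_y(0)<h_x(0)$, or the two values agree and $h_y'(0)<0$. In all cases $\inf h_y<\inf h_x$, so $B_y<B_x$ for large $n$ on compact parts of this range. For $u\leq\log x_{\min}$ we have $B_x=t(\rk x)^n\geq B_y$. This finishes the proof if the ranks differ.

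(3) Let the ranks be equal and $\log y_{\min}<u\leq u_0$, and let $\alpha$ minimize $h_y$ on $(-\infty,0]$. If $\alpha<0$, then $h_x(\alpha)<h_y(\alpha)$ by \eqref{eq:neg}. If $\alpha=0$, we use $h_x(0)=h_y(0)$ and $h_x'(0)>0$. So $C_x<C_y$ for large $n$ on compact parts of this range. Since $C_x=0$ for $u\leq\log x_{\min}$, only the stated exception remains.
\end{proof}

\subsection{Near a tie}\label{ss:ties}
Near a common extreme entry the exponential rates no longer separate $x$ from $y$. We use instead a counting argument in the spirit of the theorems on eventual positivity of polynomials \cite{Han}. Powers of measures are convolution powers.

\begin{lemma}\label{lem:tie}
Let $\mu,\nu$ be finitely supported positive measures on $(-\infty,0]$, both with an atom at $0$. Let $\Delta:\R\to\R$ vanish on some half-line $[c,\infty)$, and assume that $\Delta*\sigma\geq0$, where $\sigma:=\sum_{i=0}^{k-1}\mu^{k-1-i}*\nu^i$. Then there is $\varepsilon>0$ such that, for all large $n$,
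$$(\Delta*\mu^m*\nu^{m'})(u)\geq0\qquad\text{whenever }\ m,m'\geq n/4\ \text{ and }\ u\geq-\varepsilon n.$$
\end{lemma}

\begin{proof}
Let $Y$ be the set of nonzero atoms of $\sigma$, and let $\Delta_\pm$ be the positive and negative parts of $\Delta$. As $\sigma(0)>0$, the hypothesis gives a constant $M\geq1$ with
\begin{equation}\label{eq:cover}
\Delta_-(u)\leq M\sum_{\gamma\in Y}\Delta_+(u-\gamma)\qquad(u\in\R).
\end{equation}
If $Y$ is empty we are done. Otherwise let $\ell>0$ be the least absolute value of a nonzero atom of $\mu$ or $\nu$, and put $\omega:=\mu^m*\nu^{m'}$.

The mass $\omega(s)$ is a weighted count of the words with sum $s$ which consist of $m$ atoms of $\mu$ followed by $m'$ atoms of $\nu$. If $s\geq-2\varepsilon n$, such a word has at most $\kappa:=2\varepsilon n/\ell$ nonzero letters. Let $\gamma_0$ be a nonzero atom of $\mu$. We can replace a zero among the first $m$ letters by $\gamma_0$ in at least $n/4-\kappa$ ways, and each resulting word arises at most $\kappa+1$ times. Therefore
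$$\omega(s+\gamma_0)\geq\frac{\mu(\gamma_0)}{\mu(0)}\cdot\frac{n/4-\kappa}{\kappa+1}\,\omega(s).$$
The analogous bound holds for the atoms of $\nu$. For small $\varepsilon$ and large $n$ all these factors are at least $M\cdot\#Y$. Every $\gamma\in Y$ is a sum of at least one and at most $k-1$ nonzero atoms. Iterating, we get for large $n$
$$\omega(s+\gamma)\geq M\cdot\#Y\cdot\omega(s)\qquad(\gamma\in Y,\ s\geq-\varepsilon n-c).$$
If $u\geq-\varepsilon n$, only such $s$ contribute to $(\Delta_-*\omega)(u)=\sum_s\omega(s)\Delta_-(u-s)$. By \eqref{eq:cover},
$$(\Delta_-*\omega)(u)\leq\frac1{\#Y}\sum_{\gamma\in Y}\sum_s\omega(s+\gamma)\Delta_+(u-s-\gamma)=(\Delta_+*\omega)(u).\qedhere$$
\end{proof}

\begin{prop}\label{prop:eventual}
If $x^{\otimes k}\prec y^{\otimes k}$ for some $k\geq1$, then $x^{\otimes n}\prec y^{\otimes n}$ for all large $n$.
\end{prop}

\begin{proof}
We may assume $x\neq y$. By \eqref{eq:conv} and telescoping,
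\begin{equation}\label{eq:tele}
\Delta_n=\sum_{i=0}^{n-1}\Delta_1*\mu_x^{n-1-i}*\mu_y^i .
\end{equation}
Any $k$ consecutive summands add up to the convolution of $\Delta_k\geq0$ with a positive measure. We remove such blocks alternately from the two ends of the sum until fewer than $k$ summands remain. For large $n$, the remaining ones have $i\geq n/4$ and $n-1-i\geq n/4$.

Suppose there is a tie at the top. The function $\Delta_1$ vanishes on $[\log x_{\max},\infty)$, and \eqref{eq:tele} for $n=k$ is the hypothesis of Lemma \ref{lem:tie} for the translates of $\mu_x$ and $\mu_y$ by $-\log x_{\max}$. So there is $\varepsilon>0$ such that, for large $n$, the remaining summands are non-negative at $nu$ for all $u\geq\log x_{\max}-\varepsilon$. Hence $\Delta_n(nu)\geq0$ there.

If there is a tie at the bottom, then $\Delta_1$ vanishes on $(-\infty,\log x_{\min}]$. The same argument, after reflecting $\R$, gives $\Delta_n(nu)\geq0$ for $u\leq\log x_{\min}+\varepsilon$, with a possibly smaller $\varepsilon$. Lemma \ref{lem:bulk} covers all other $u$.
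\end{proof}

\subsection{The classification of copy sets}

\begin{thm}\label{thm:class}
A subset of $\N$ equals $\mathcal{S}(x,y)$ for some states $x,y$ if and only if it is $\{0\}$ or a numerical semigroup.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{prop:eventual}. The set $\{0\}$ is obtained for $x=(1)$ and $y=(1/2,1/2)$.

Let $S$ be a numerical semigroup. Consider the translation invariant preorder on $\N^2$ generated by $e_i\dom0$ and by $(s,0)\dom(0,s)$ for the minimal generators $s$ of $S$. The function $(n,n')\mapsto2n+n'$ decreases strictly along these relations, so the preorder is an admissible order. No relation increases $n+n'$, and the relations $e_i\dom0$ decrease it, so they cannot appear in a chain from $(n,0)$ to $(0,n)$. Hence $(n,0)\dom(0,n)$ exactly when $n\in S$.

Apply Theorem \ref{thm:univ} to the set $F$ of all $(n,0)$ and $(0,n)$ with $n$ a gap or a minimal generator of $S$. The monoid $\mathcal{S}(x_1,x_2)$ contains the generators of $S$ and none of its gaps, so it equals $S$.
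\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{thm:univ} can simply be dropped. By Theorem \ref{thm:class}, the admissible order generated by $(2,0)\dom(0,2)$ and $e_i\dom0$ is not realized on all of $\N^2$. Preorders which identify distinct monomials are subject to further laws; for instance, $x^{\otimes2}=y^{\otimes2}$ implies $x=y$. We do not classify such preorders.
\end{remark}

\section{Examples and analogies}

\subsection{Catalysts and affine monoids}
For a third state $z$ put
$$\mathcal{S}_m(x,y;z):=\{n\in\N\,|\,x^{\otimes n}\otimes z^{\otimes m}\prec y^{\otimes n}\otimes z^{\otimes m}\}.$$
A catalyst can be used repeatedly, so these sets form an increasing chain of submonoids of $\N$. The trade-off observed in \cite{DFLY2} says that the chain need not be constant. Part (a) below shows that it can grow in any prescribed way. Part (b) shows that the holes of any affine monoid in $\N^d$ appear as failures of joint conversion.

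\begin{cor}\label{cor:cat}
\begin{enumerate}[(a)]
\item For every chain $S_0\subset S_1\subset\dots\subset S_k$ of numerical semigroups there are states $x,y,z$ with $\mathcal{S}_m(x,y;z)=S_m$ for $m=0,\dots,k$.
\item For every submonoid $\mathcal{M}\subset\N^d$ and every finite $F\subset\N^d$ there are states $x_i,y_i$ $(1\leq i\leq d)$ such that, for $a\in F$, one has $\bx^a\prec\by^a$ if and only if $a\in\mathcal{M}$.
\end{enumerate}
\end{cor}

\begin{proof}
We argue as for Theorem \ref{thm:class}. In (a), add to $e_i\dom0$ the relations $(s,0,m)\dom(0,s,m)$, where $s$ is a minimal generator of $S_m$. The weight $(2,1,1)$ shows that the generated preorder is admissible. A chain from $(n,0,m)$ to $(0,n,m)$ discards nothing, so it uses only generators of $S_0,\dots,S_m$. It therefore exists exactly when $n\in S_m$. Apply Theorem \ref{thm:univ} to the vectors $(n,0,m)$ and $(0,n,m)$, where $m\leq k$ and $n$ is a gap or a minimal generator of $S_m$.

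In (b), use on $\N^d\times\N^d$ the relations $e_i\dom0$ and $(c,0)\dom(0,c)$ for the nonzero $c\in\mathcal{M}\cap F$. In the same way, $(a,0)\dom(0,a)$ holds for $a\in F$ exactly when $a\in\mathcal{M}$.
\end{proof}

\subsection{Stochastic domination}
For probability measures on $\R$ write $\mu\leq_{\mathrm{st}}\nu$ if $\mu[u,\infty)\leq\nu[u,\infty)$ for all $u$. It was noted in \cite[Section 1]{AN} that the $n$ with $\mu^{*n}\leq_{\mathrm{st}}\nu^{*n}$ form a set closed under addition. Both of our theorems carry over. For a tuple of measures, $\boldsymbol\mu^a$ denotes the convolution product.

\begin{thm}
\begin{enumerate}[(a)]
\item For every admissible order on $\N^d$ and every finite $F\subset\N^d$ there are finitely supported probability measures $\mu_1,\dots,\mu_d$ on $\N$ such that, for $a,b\in F$, one has $\boldsymbol\mu^b\leq_{\mathrm{st}}\boldsymbol\mu^a$ if and only if $a\dom b$.
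\item As $\mu$ and $\nu$ range over the finitely supported probability measures on $\R$, the sets $\{n\in\N\,|\,\mu^{*n}\leq_{\mathrm{st}}\nu^{*n}\}$ are exactly $\{0\}$ and the numerical semigroups.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Attach to a normalized polynomial $G$ the measure $\pi_q(G):=Z_G^{-1}\sum_nG_nq^{-n}\delta_n$. This turns products into convolutions. If $G\sqsupset H$ and $q$ is large, then $G_n/Z_G\geq H_n/Z_H$ for all $n\geq1$, so $\pi_q(H)\leq_{\mathrm{st}}\pi_q(G)$. If $H_n>0=G_n$, then for large $q$
$$\pi_q(G)[n,\infty)\leq G(1)q^{-n-1}<q^{-n}/Z_H\leq\pi_q(H)[n,\infty).$$
Now use Proposition \ref{prop:poly}.

(b) Numerical semigroups are obtained from (a) as in Theorem \ref{thm:class}, and $\{0\}$ is obtained for $\mu=\delta_1$, $\nu=\delta_0$. Conversely, let $\mu\neq\nu$ and $\mu^{*k}\leq_{\mathrm{st}}\nu^{*k}$ with $k\geq1$, and put $\Delta_n(u):=\nu^{*n}[u,\infty)-\mu^{*n}[u,\infty)$. Since $\mu^{*k}\neq\nu^{*k}$, the mean of $\mu$ is smaller than that of $\nu$, and $\int e^{\alpha u}\,d\nu-\int e^{\alpha u}\,d\mu$ has the sign of $\alpha$ for all $\alpha\neq0$.

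Fix $u_1$ strictly between the means. Cram\'er's theorem, used as in step (1) of Lemma \ref{lem:bulk} or in \cite[Proposition 2.5]{AN}, gives $\Delta_n(nu)\geq0$ for large $n$ on compact parts of $[u_1,\max\operatorname{supp}\nu)$. Applied to the lower tails, it gives the same on compact parts of $(\min\operatorname{supp}\mu,u_1]$. The inequality is trivial for $u>\max\operatorname{supp}\mu$ and for $u\leq\min\operatorname{supp}\nu$. What remains is an arbitrarily small neighbourhood of a common extreme point of the two supports. The function $\Delta_1$ has compact support, and \eqref{eq:tele} holds with $\mu,\nu$ in place of $\mu_x,\mu_y$. So Lemma \ref{lem:tie} treats this neighbourhood exactly as in Proposition \ref{prop:eventual}.
\end{proof}

\end{document}
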